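\documentclass[a4paper,11pt]{article}
\title{The Optimal $\chi$-Bounding Function for Graphs\\ with No Induced Subdivision of the Bull}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\newtheorem{theorem}{}[section]
\newtheorem*{rehubs}{\ref{hubs}}
\newtheorem*{restructure}{\ref{structure}}
\newtheorem*{renecklace}{\ref{necklace}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\Forb}{{\rm Forb}^*}
\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $f(n)$ be the largest chromatic number of a graph with clique number at most $n$ and no induced subdivision of the bull. Chudnovsky, Penev, Scott, and Trotignon proved that $f(n)\le n^2$. We determine $f$ exactly, by a recursion over weighted triangle-free graphs, and deduce that $f(n)=\Theta(n^2/\ln n)$. More precisely, $f(n)\le(\frac12+o(1))n^2/\ln n$, and the constant $\frac12$ cannot be lowered without improving Shearer's bound on the Ramsey number $R(3,n)$. These results follow from a structure theorem: every vertex-critical graph in the class is built by substitution from odd cycles and graphs with no stable set of size three. We also improve the exponential $\chi$-bounding function for graphs with no induced subdivision of a given necklace, making its base linear in the size of the necklace.
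\end{abstract}

\section{Introduction}

We consider only finite simple graphs. The chromatic number, clique number, and stability number of a graph $G$ are written $\chi(G)$, $\omega(G)$, and $\alpha(G)$. A non-decreasing function $f$ is a {\em $\chi$-bounding function} for a hereditary class if $\chi(G)\le f(\omega(G))$ for each member $G$, and the class is {\em $\chi$-bounded} if it has such a function. An $H^*$ is a subdivision of the graph $H$. A graph is {\em $H^*$-free} if none of its induced subgraphs is an $H^*$, and $\Forb(H)$ is the class of these graphs. A graph is {\em critical} if deleting any vertex lowers its chromatic number.

Scott~\cite{scott} proved that $\Forb(H)$ is $\chi$-bounded when $H$ is a tree, and conjectured the same for all $H$. Pawlik et al.~\cite{pawlik} disproved the conjecture, but it holds for many graphs $H$ (see for instance~\cite{CPST,banana}). For these one may ask for the best $\chi$-bounding function.

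The {\em bull} consists of a triangle and two disjoint pendant edges. Throughout the paper,
\[ f(n)=\max\{\chi(G): G\in\Forb(bull),\ \omega(G)\le n\}. \]
Chudnovsky, Penev, Scott, and Trotignon~\cite{CPST} proved that $f(n)\le n^2$. They also observed that the class contains every graph $G$ with $\alpha(G)\le2$, so that $f(n)=\Omega(n^2/\ln n)$ by a theorem of Kim~\cite{kim}. To our knowledge, this logarithmic gap has remained open. Later work on bull-free graphs includes the bound $\binom{n+1}{2}$ of Chudnovsky and Sivaraman~\cite{CS} when odd holes or the five-vertex path are also excluded, and the polynomial bounds of higher degree that Hajebi~\cite{hajebi} obtained for larger classes.

In section~\ref{sec:function}, we prove that $f(1)=1$ and that, for $n\ge2$,
\[ f(n)=\Big\lceil \tfrac12\max_{(T,w)}\sum_{v\in V_T} f(w_v)\Big\rceil, \]
where $T$ ranges over triangle-free graphs with vertex weights $w_v\in\{1,\dots,n-1\}$ in which every stable set has weight at most $n$ (see~\ref{recursion}). Combining this with a theorem of Martinsson and Steiner~\cite{MS}, we obtain (see~\ref{asymptotic})
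\[ \frac{R(3,n+1)-1}{2}\ \le\ f(n)\ \le\ \Big(\frac12+o(1)\Big)\frac{n^2}{\ln n}. \]
The best known bounds on $R(3,n)$ are $(\frac12+o(1))n^2/\ln n$ from below, due to Hefty, Horn, King, and Pfender~\cite{HHKP}, and $(1+o(1))n^2/\ln n$ from above, due to Shearer~\cite{shearer}. So we determine $f(n)$ up to a factor $2+o(1)$, the same factor as for $R(3,n)$, and any smaller constant in our upper bound would improve Shearer's. We do not determine the leading constant itself.

The recursion comes from a description of the critical bull$^*$-free graphs (see~\ref{structure}), which occupies sections \ref{sec:weighted}--\ref{sec:critical}. Our starting point is the decomposition theorem of~\cite{CPST}. The strategy of finding optimal $\chi$-bounding functions through critical weighted graphs is due to Brause, Gei{\ss}er, and Schiermeyer~\cite{BGS}. They showed, for example, that critical graphs with no induced five-vertex path or banner have $\alpha\le2$. Belavadi and Ho\`ang~\cite{BH} studied the structure and the critical members of the class that excludes the bull and the five-vertex path. The structure that we find in section~\ref{sec:complement} resembles one of the basic classes in Chudnovsky's description of bull-free graphs~\cite{chudnovsky}, but we do not use that description.

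In section~\ref{sec:necklaces}, we turn to necklaces. For a necklace $N$ with $n$ triangles and segments of length at most $m$, the class $\Forb(N)$ was shown in~\cite{CPST} to be $\chi$-bounded by $k\mapsto(2^{n+1}(m+3))^{k-1}$. We replace the base by $|V_N|+3n$, which is less than $2|V_N|$ (see~\ref{necklace}). This bound is still exponential in $k$. Paths are necklaces, and for them a polynomial bound is known only up to five vertices~\cite{nguyen}; see~\cite{oum} for longer paths.

Our terminology mostly follows~\cite{CPST}. We write $V_G$ for the vertex-set of $G$, $\Gamma_G(v)$ for the set of neighbors of $v$, and $\overline G$ for the complement. A set of vertices is {\em connected} ({\em anti-connected}) if it induces a connected subgraph of $G$ (of $\overline G$). We identify components with their vertex-sets, and the {\em anti-components} of $G$ are the components of $\overline G$. A vertex $v\notin S$ is {\em complete} to $S$ (a {\em center} for $S$) if it is adjacent to all of $S$. It is {\em anti-complete} to $S$ (an {\em anti-center}) if it is adjacent to none of $S$, and otherwise it is {\em mixed} on $S$. A vertex that is mixed on a connected (anti-connected) set is mixed on some adjacent (non-adjacent) pair in it. A non-empty set $S\subsetneq V_G$ is {\em homogeneous} if no vertex is mixed on it, and {\em proper} if $|S|\ge2$. A graph is {\em prime} if it has no proper homogeneous set. A prime graph with at least three vertices is connected and anti-connected. To {\em substitute} graphs $G_v$ for the vertices $v$ of a graph $Q$ is to take their disjoint union and add all edges between $G_u$ and $G_v$ whenever $uv$ is an edge of $Q$.

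Let $C$ be a clique or an induced cycle. A {\em private neighbor} of $x\in C$ is a vertex outside $C$ whose only neighbor in $C$ is $x$. Thus a graph is bull$^*$-free if and only if, for every induced cycle (triangles included), private neighbors of distinct vertices of the cycle are adjacent.

\section{Critical Weighted Graphs}\label{sec:weighted}

This section collects the coloring tools that we need. A {\em weighted graph} $(G,c)$ has a non-negative integer $c_v$ at each vertex $v$, and we put $c(S)=\sum_{v\in S}c_v$. A {\em coloring} of $(G,c)$ is a list of stable sets, called {\em classes}, such that each $v$ lies in exactly $c_v$ of them. The least number of classes is $\chi(G,c)$. This is the chromatic number of the {\em expansion} of $(G,c)$, obtained by substituting a clique of size $c_v$ for each $v$. Induced subgraphs inherit their weights.

We call $(G,c)$ {\em critical} if all weights are positive and lowering any one of them lowers $\chi(G,c)$; its expansion is then critical. If $c$ is not identically zero, we can lower weights and delete vertices of weight zero until we reach a critical weighted graph with the same chromatic number. We call it a {\em core} of $(G,c)$. The following facts are standard (compare~\cite{BGS}).

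\begin{theorem}\label{standard}
Let $(G,c)$ be critical.
\begin{itemize}
\item[(a)] $G$ is connected and has no cut-vertex. If $G$ is perfect, then it is complete.
\item[(b)] The anti-components of $G$ are critical, and their chromatic numbers add up to $\chi(G,c)$.
\item[(c)] Let $S$ be homogeneous. Obtain $(G',c')$ by deleting all of $S$ except one vertex $s$ and giving $s$ the weight $\chi(G[S],c)$. Then $\chi(G',c')=\chi(G,c)$, and both $(G[S],c)$ and $(G',c')$ are critical.
\end{itemize}
\end{theorem}
\begin{proof}
A critical graph is connected and has no clique cutset, and a critical perfect graph is complete. Expansions of perfect graphs are perfect~\cite{lovasz}, so (a) follows. Each class lies in a single anti-component, which gives (b).

The equality in (c) holds for all weights. Indeed, at least $\chi(G[S],c)$ classes of any coloring meet $S$, and we may replace their parts in $S$ by $s$; conversely, the classes containing $s$ can accommodate an optimal coloring of $(G[S],c)$. Hence lowering a weight in $S$ by one must lower $\chi(G[S],c)$, and it then has the same effect as lowering $c'_s$ by one. Lowering a weight outside $S$ has the same effect in both graphs. This proves (c).
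\end{proof}

\begin{theorem}[Gallai~\cite{gallai}]\label{gallai}
If every vertex of a connected graph is missed by some maximum matching, then every maximum matching misses exactly one vertex.
\end{theorem}

Let us call a stable set $K$ in a graph $F$ a {\em hub set} if $F\sm K$ is triangle-free and, for each $k\in K$, the graph $F[\Gamma_F(k)]$ is complete bipartite with both sides non-empty. The next proof splits vertices as in Fulkerson's proof of Dilworth's theorem~\cite{fulkerson}. For $K=\emptyset$, the result is Gallai's.

\begin{theorem}\label{matching}
Let $(G,c)$ be critical, and let $K$ be a hub set in $\overline G$. Then $K=\emptyset$, and so $\alpha(G)\le2$. If in addition $G$ is anti-connected and $|V_G|\ge2$, then $2\chi(G,c)=c(V_G)+1$.
\end{theorem}
\begin{proof}
Passing to the expansion preserves all the hypotheses, so assume that $c=1$. Set $F=\overline G$. Form $F^*$ from $F$ by replacing each $k\in K$ with two vertices $k^-$ and $k^+$, whose neighborhoods are the two sides of $\Gamma_F(k)$.

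A clique of $F$ has at most three vertices. Each triangle consists of some $k\in K$ and one vertex from each side of $\Gamma_F(k)$, and we represent it by the corresponding two edges at $k^-$ and $k^+$. A two-vertex clique is represented by its edge. Since $K$ is stable, this is a correspondence between partitions of $V_F$ into $q$ cliques and matchings of $F^*$ of size $|V_F|-q$.

As $G$ is critical, each vertex $v$ is a class by itself in some optimal coloring. So some maximum matching of $F^*$ misses $v$, or misses both $v^-$ and $v^+$ if $v\in K$. By~\ref{gallai}, every maximum matching misses exactly one vertex of each component of $F^*$. But for $k\in K$, any edge of $F[\Gamma_F(k)]$ yields a three-edge path between $k^-$ and $k^+$, so these two vertices cannot both be missed. Thus $K=\emptyset$ and $F^*=F$. If $F$ is connected, then a maximum matching has $(|V_F|-1)/2$ edges, and the last assertion follows.
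\end{proof}

\begin{theorem}\label{consequences}
(a) If $(G,c)$ is critical and $\alpha(G)\le2$, then raising any weight by two raises $\chi(G,c)$.\\
(b) A weighted five-cycle has a coloring with $q$ classes whenever each edge has weight at most $q$ and the total weight is at most $2q$.
\end{theorem}
\begin{proof}
For (a), we may assume by \ref{standard}(b) that $G$ is anti-connected, and clearly also that $|V_G|\ge2$. By \ref{matching}, the new total weight is $2\chi(G,c)+1$, and each class has at most two vertices. For (b), a core is either the whole cycle, in which case \ref{matching} applies, or it is perfect and hence complete.
\end{proof}

\section{Odd Holes in Bull$^*$-Free Graphs}\label{sec:holes}

In this section, we describe the prime bull$^*$-free graphs that contain a long odd hole, or a hole of length five with a private neighbor. A {\em hole} is an induced cycle of length at least four, and an {\em anti-hole} is the complement of one. By the strong perfect graph theorem~\cite{SPGT}, a graph is perfect exactly when it has no odd hole and no odd anti-hole. A graph is {\em basic} if none of its odd holes and odd anti-holes has an anti-center.

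Let $H=\{h_0,\dots,h_{\ell-1}\}$ be a hole, numbered cyclically modulo $\ell$. A vertex outside $H$ is a {\em leaf}, a {\em non-adjacent clone}, an {\em adjacent clone}, or a {\em star at $h_i$} if its set of neighbors in $H$ is $\{h_i\}$, $\{h_{i-1},h_{i+1}\}$, $\{h_{i-1},h_i,h_{i+1}\}$, or $H\sm\{h_i\}$, respectively. We use two results of Chudnovsky, Penev, Scott, and Trotignon.

\begin{theorem}[{\cite[3.1]{CPST}}]\label{decomposition}
A prime bull$^*$-free graph with no cut-vertex is basic.
\end{theorem}

\begin{theorem}[{\cite[3.4]{CPST}}]\label{types}
Let $H$ be an odd hole in a bull$^*$-free graph. Every vertex outside $H$ is a center, an anti-center, a leaf, or an adjacent clone, or else $|H|=5$ and it is a non-adjacent clone or a star.
\end{theorem}

The next three proofs adapt arguments from \cite[section 3]{CPST}. There the hole has an anti-center, whereas here it will have none. We write $X_j$ for the set consisting of $h_j$ and all clones at $h_j$. Replacing $h_j$ by any vertex of $X_j$ gives another hole of the same length.

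\begin{theorem}\label{leaves}
Let $H$ be an odd hole in a bull$^*$-free graph, and let $l$ be a leaf at $h_i$.
\begin{itemize}
\item[(a)] Every center for $H$ is adjacent to $l$.
\item[(b)] If $l'$ is a leaf at $h_j\ne h_i$, then $l'$ is adjacent to $l$, $|H|=5$, and $h_j$ is non-adjacent to $h_i$.
\item[(c)] If $|H|=5$, then every star is at $h_i$.
\end{itemize}
\end{theorem}
\begin{proof}
A center $z$ non-adjacent to $l$ gives the bull $\{z,h_i,h_{i+1},l,h_{i+3}\}$. In (b), the leaves are adjacent because they are private neighbors for $H$. Say $h_i,h_{i+1},\dots,h_j$ is the shorter path of $H$ between $h_i$ and $h_j$. It forms an induced cycle with $l$ and $l'$. If the longer path has at least four edges, then $h_{i-1}$ and $h_{j+1}$ are non-adjacent private neighbors for this cycle. So the longer path has three edges, which proves (b).

For (c), by symmetry it suffices to exclude a star $s$ at $h_{i+1}$ or $h_{i+2}$. According to whether or not $s$ is adjacent to $l$, a star at $h_{i+1}$ gives the bull $\{l,s,h_i,h_{i+1},h_{i-2}\}$ or $\{l,s,h_i,h_{i-1},h_{i+2}\}$, and a star at $h_{i+2}$ gives the bull $\{l,s,h_{i-1},h_{i-2},h_{i+2}\}$ or $\{l,s,h_i,h_{i+1},h_{i+2}\}$.
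\end{proof}

\begin{theorem}\label{long}
Let $G$ be a prime, basic, bull$^*$-free graph with no cut-vertex. If $H$ is an odd hole of length at least seven in $G$, then $V_G=H$.
\end{theorem}
\begin{proof}
By \ref{types}, a vertex outside an odd hole of this length has an odd number of neighbors in it. So no vertex is mixed on $X_j$: it would lie outside $H$, and its numbers of neighbors in two such holes would differ by one. Since $G$ is prime, there are no clones. If there were a center, then by \ref{leaves}(a), $H$ and its leaves would form a proper homogeneous set. Hence every vertex outside $H$ is a leaf. By \ref{leaves}(b), all leaves are at the same vertex, which is a cut-vertex unless there are none.
\end{proof}

Let $\Theta$ be the graph consisting of two vertices joined by three internally disjoint paths of lengths two, three, and three.

\begin{theorem}\label{five}
Let $G$ be a prime, basic, bull$^*$-free graph with a hole $H$ of length five that has a leaf at $h_0$. Set $P=\{h_1,h_2,h_3,h_4\}$. Then either $G$ is isomorphic to $\Theta$, or $V_G\sm P$ has a partition into sets $Y,A,R$, with $Y$ and $A$ non-empty, such that:
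\begin{itemize}
\item $Y$ is complete to $\{h_1,h_4\}$ and anti-complete to $\{h_2,h_3\}$;
\item $A$ is anti-complete to $P$ and complete to $Y$;
\item $R$ is complete to $P$, and every vertex of $R$ with a non-neighbor in $A$ is anti-complete to $Y$.
\end{itemize}
\end{theorem}
\begin{proof}
By \ref{types}, a vertex outside a hole of length five is a leaf, a non-adjacent clone, an adjacent clone, a star, or a center, according as it has $1,2,3,4$, or $5$ neighbors in the hole. For $x\in X_j$, let $H_x$ be the hole obtained from $H$ by replacing $h_j$ with $x$.

We first claim that for distinct $x,x'\in X_j$, a leaf $v$ for $H_{x'}$ is a leaf for $H_x$ in the same position. Otherwise, as $v$ is not an anti-center for $H_x$, it is a non-adjacent clone for $H_x$, and by symmetry its neighbors there are $x$ and $h_{j+2}$. If $xx'$ is an edge, then $\{x,x',h_{j-1},v,h_{j-2}\}$ induces a bull. If not, then $v$ and $h_{j-2}$ are non-adjacent private neighbors for the cycle $x-h_{j-1}-x'-h_{j+1}-x$. This proves the claim, which of course applies to every hole of length five.

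Next, we claim that $X_j=\{h_j\}$ unless all leaves for $H$ are at $h_j$. Suppose that $|X_j|\ge2$. Some $v\notin X_j$ is then adjacent to $x\in X_j$ and non-adjacent to $x'\in X_j$, and clearly $v\notin H$. Let $d$ be the number of neighbors of $v$ in $H_{x'}$, so that $v$ has $d+1$ neighbors in $H_x$. By the first claim, $d\ne1$. If $d=2$, then $v$ is an adjacent clone for $H_x$ at $x$, and so $v\in X_j$, a contradiction.

Suppose that $d=3$. By symmetry, $v$ is a star for $H_x$ at $h_{j+1}$ and an adjacent clone for $H_{x'}$ at $h_{j-2}$. Let $l$ be a leaf for $H$. By the first claim and \ref{leaves}(c), $l$ is a leaf at $h_{j+1}$ for both $H_x$ and $H_{x'}$. By the first claim again, applied to $H_{x'}$ and its clone $v$, the vertex $l$ is non-adjacent to $v$. Now $\{x,x',h_{j+1},v,l\}$ induces a bull if $xx'$ is an edge, and $\{v,x,h_{j-1},x',h_{j+2}\}$ induces a bull otherwise.

Hence $d=4$, and $v$ is a star for $H_{x'}$ at $x'$. By the first claim and \ref{leaves}(c), all leaves for $H$ are at $h_j$. This proves the second claim.

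Suppose that some leaf is not at $h_0$. By \ref{leaves}(b) and symmetry, the leaves are at $h_0$ and $h_2$, and these two sets of leaves are complete to each other. There are no clones by the second claim, and no stars by \ref{leaves}(c). There are no centers by \ref{leaves}(a) and primality. The two sets of leaves are now homogeneous, so they are singletons and $G$ is isomorphic to $\Theta$.

Finally, suppose that all leaves are at $h_0$. Then so are all clones and stars. Let $Y=X_0$, let $A$ be the set of leaves, and let $R$ be the set of stars and centers. The first claim shows that $A$ is complete to $Y$. If $r\in R$ had a non-neighbor $a\in A$ and a neighbor $y\in Y$, then $\{r,y,h_1,a,h_3\}$ would induce a bull.
\end{proof}

\begin{theorem}\label{theta}
No weighting of $\Theta$ is critical.
\end{theorem}
\begin{proof}
Suppose that $(\Theta,c)$ is critical. Let $q=\chi(\Theta,c)-1$, and let $u,u'$ be the vertices of degree three. Each of the two five-cycles of $\Theta$ can be colored with $q$ colors, each vertex $v$ receiving $c_v$ of them. Say $u$ and $u'$ share $j_1$ colors in the first coloring and $j_2\ge j_1$ colors in the second. Let $Q$ be the three-edge path between $u$ and $u'$ in the second cycle, with the second coloring.

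If $u$ and $u'$ share more than $j_1$ colors on $Q$, then some color $\beta$ is on neither of them, since $c_u+c_{u'}-j_1\le q$. Let $\beta'$ be a shared color. Among the vertices of $Q$ that carry $\beta$ or $\beta'$, take the component containing $u$, and exchange the two colors on it. Since $Q$ has odd length, this component does not contain $u'$, so the number of shared colors drops by one. Repeating this, we color $Q$ with exactly $j_1$ shared colors. After a permutation of the colors, this coloring agrees with the first one on $u$ and $u'$. Together they color $(\Theta,c)$ with $q$ colors, a contradiction.
\end{proof}

\section{Triangles in the Complement}\label{sec:complement}

Throughout this section, $G$ is a prime, basic, imperfect, bull$^*$-free graph with no odd hole of length at least seven, in which no hole of length five has a leaf. We set $F=\overline G$ and $\Gamma=\Gamma_F$. We aim to prove the following.

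\begin{theorem}\label{hubs}
$F$ has a hub set.
\end{theorem}

Call an edge of $F$ {\em flat} if it lies in no triangle. We first find an odd cycle of flat edges (\ref{flat}), and use it to exclude two more induced subgraphs (\ref{six}). We then describe the surroundings of a vertex whose neighborhood is disconnected (\ref{split}), and show that this description spreads from the flat cycle to all of $F$.

The graph $F$ is prime and connected, and it has an odd hole by the strong perfect graph theorem. It also has the following properties.
\begin{itemize}
\item[(P1)] Private neighbors of distinct vertices of a triangle are adjacent.
\item[(P2)] At most one vertex of a four-vertex clique has a private neighbor.
\item[(P3)] No odd hole has a center, and no hole of length five has a star.
\end{itemize}
Property (P1) holds because the bull is self-complementary, and (P3) restates our hypotheses on $G$. For (P2), let $u$ and $v$ be private neighbors of $a$ and $b$ for a clique $\{a,b,d,d'\}$. They are adjacent by (P1). Then in $G$, the vertices $a$ and $b$ are non-adjacent private neighbors for the induced cycle $u-d-v-d'-u$.

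\begin{theorem}\label{flat}
Every edge of a shortest odd hole of $F$ is flat.
\end{theorem}
\begin{proof}
We work in $F$. Let $H=\{h_0,\dots,h_{\ell-1}\}$ be any odd hole. We claim that a vertex $v\notin H$ with two consecutive neighbors in $H$ is an adjacent clone. As $v$ is not a center, we may assume that it is adjacent to $h_1,\dots,h_p$ and non-adjacent to $h_0$ and $h_{p+1}$, where $p\ge2$. Apply (P1) to the triangle $\{v,h_1,h_2\}$, for which $h_0$ is a private neighbor of $h_1$. We find that $p\ge3$, and that the only possible neighbor of $v$ in $H\sm\{h_1,h_2,h_3\}$ is $h_{\ell-1}$. If $p\ge4$, then $\ell=5$ and $v$ is a star, contrary to (P3). So $p=3$. By symmetry, a fourth neighbor would have to be $h_5$ as well as $h_{\ell-1}$, which is impossible since $\ell$ is odd. This proves the claim.

Now let $H$ be a shortest odd hole, and fix $i$. Let $Z$ be the component containing $h_i$ of the set formed by $h_i$ and the clones at $h_i$. By the claim, it suffices to prove that $Z=\{h_i\}$. Suppose not. Then some $v\notin Z$ is mixed on an edge $xx'$ of $F[Z]$, say adjacent to $x$, and $v\notin H$. Let $H_x$ and $H_{x'}$ be the holes obtained by replacing $h_i$ with $x$ and with $x'$.

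If $v$ is an adjacent clone for $H_x$, then either it is at $x$ and $v\in Z$, or its neighbors in $H_{x'}$ are just two consecutive vertices. Both are impossible. Hence the neighbors of $v$ in $H_x$ form a stable set. Applying (P1) to the triangles $\{x,x',h_{i+1}\}$ and $\{x,x',h_{i-1}\}$ shows that $v$ is adjacent to $h_{i+2}$ and $h_{i-2}$. The path $h_{i+2},h_{i+3},\dots,h_{i-2}$ has odd length $\ell-4$, so two successive neighbors of $v$ on it are at odd distance, necessarily at least three. With $v$, the subpath between them forms an odd hole shorter than $H$, a contradiction.
\end{proof}

The middle part of the next proof is in the style of the wheel lemma of Reed and Sbihi~\cite{RS}.

\begin{theorem}\label{six}
$G$ has no induced path or cycle on six vertices.
\end{theorem}
\begin{proof}
We work in $G$. Let $J$ be the vertex-set of such a path or cycle, and let $T_1,T_2$ be its bipartition. Let $Z$ be the set of centers for $J$.

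{\em (1) Every vertex $v\notin J\cup Z$ has two non-neighbors in $T_1$ or two in $T_2$.}

Otherwise $v$ has at least four neighbors in $J$, so there is a subpath $p-q-r$ of $J$ with $v$ adjacent to $q,r$ and not to $p$. Since $p$ is a private neighbor of $q$ for the triangle $\{v,q,r\}$, every other neighbor of $v$ in $J$ is adjacent to $p$ or $r$. So there is a subpath $o-p-q-r-s$, and the neighbors of $v$ in $J$ are exactly $o,q,r,s$. But the sixth vertex of $J$ is on the same side as $p$. This proves (1).

{\em (2) Every vertex $v$ that is mixed on $J$ is complete to $Z$.}

Suppose that $v$ is non-adjacent to $z\in Z$. Let $pq$ be any edge of $J$ with $v$ adjacent to $p$ and not to $q$. The triangle $\{z,p,q\}$ shows that every other non-neighbor of $v$ in $J$ is adjacent to $p$ or $q$. By (1), it follows that $p$ has a second neighbor $o$ in $J$, also non-adjacent to $v$. By the symmetry between $o$ and $q$, we may assume that $q$ has a neighbor $r\ne p$ in $J$. Applying the observation to the edge $po$ shows that $r$ is adjacent to $v$. Applying it to the edge $rq$ then shows that $o$ is adjacent to $r$ or $q$, which is false. This proves (2).

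{\em (3) $Z=\emptyset$.}

Suppose not, and let $N$ be the set of vertices outside $Z$ that have a non-neighbor in $Z$. By (2), $N$ is anti-complete to $J$. Choose a maximal anti-connected set $S\supseteq J$ that is disjoint from $Z\cup N$ and anti-complete to $N$. Then $S$ is complete to $Z$. Since $G$ is prime, some vertex $u$ is mixed on $S$, and $u\notin Z\cup N$. Choose non-adjacent $p,q\in S$ with $u$ adjacent to $p$ and not to $q$. If $u$ had a neighbor $u'\in N$, then for a non-neighbor $z\in Z$ of $u'$, the set $\{z,u,p,u',q\}$ would induce a bull. So $S\cup\{u\}$ contradicts the maximality of $S$. This proves (3).

In $F$, the sets $T_1$ and $T_2$ are triangles. By (1) and (3), each vertex of $F$ has two neighbors in $T_i$ for some $i\in\{1,2\}$; call one such $i$ its type. Two vertices of the same type have a common neighbor in $F$, so every flat edge joins vertices of different types. This contradicts \ref{flat}.
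\end{proof}

From now on we work in $F$. By (P1), private neighbors of all three vertices of a triangle would form a second triangle, and the six vertices would induce a cycle in $G$. So \ref{six} gives one more property.
\begin{itemize}
\item[(P4)] At most two vertices of a triangle have private neighbors.
\end{itemize}
A vertex $a$ is {\em split} if $\Gamma(a)$ has at least two components.

\begin{theorem}\label{split}
Let $a$ be split, and let $C$ be a component of $\Gamma(a)$ with $|C|\ge2$. Then there is a vertex $k\in C$ such that:
\begin{itemize}
\item[(i)] $C\sm\{k\}$ is stable and complete to $k$;
\item[(ii)] $F[\Gamma(k)]$ is complete bipartite and has a split vertex on each side;
\item[(iii)] for each $p\in C\sm\{k\}$, either $p$ is split, or $\Gamma(p)\sm\{k\}$ is a stable subset of $\Gamma(k)$.
\end{itemize}
\end{theorem}
\begin{proof}
Fix $y\in\Gamma(a)\sm C$; it is anti-complete to $C$. Let $W$ be the set of vertices mixed on $C$. Then $W$ is non-empty, since $F$ is prime, and $W$ is anti-complete to $a$. Each $w\in W$ is mixed on an edge of $F[C]$. This edge forms a triangle with $a$, and (P1) shows that $w$ is adjacent to $y$.

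{\em (1) Let $w\in W$, and let $zd$ be an edge of $F[C]$ with $w$ adjacent to $z$ and not to $d$. Then every non-neighbor $d'\ne d$ of $w$ in $C$ is adjacent to exactly one of $z$ and $d$.}

If $d'$ is adjacent to neither, then $d'$ and $w$ violate (P1) for $\{a,z,d\}$. If it is adjacent to both, then $y$ and $w$ violate (P2) for $\{a,z,d,d'\}$.

{\em (2) For each $w\in W$, the set $\Gamma(w)\cap C$ is stable.}

Suppose that it has a component $Z$ with $|Z|\ge2$. Every $d\in C\sm Z$ with a neighbor in $Z$ is non-adjacent to $w$. Such a vertex is complete to $Z$: if it were mixed on an edge $zz'$ of $F[Z]$, then $d$ and $y$ would violate (P1) for $\{w,z,z'\}$. Since $C$ is connected and $Z\ne C$, we can fix such a vertex $d$. As $Z$ is not homogeneous, there are $w'\in W$ and an edge $zz'$ of $F[Z]$ with $w'$ adjacent to $z$ and not to $z'$. By (1), $w'$ is adjacent to $d$. Now $y,w,w'$ violate (P4) for $\{a,z',d\}$. This proves (2).

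Fix $w\in W$ and $z\in\Gamma(w)\cap C$, and set $B=\Gamma(z)\cap C$. This set is non-empty. It is anti-complete to $w$ by (2), and hence stable by (1).

{\em (3) $B$ is complete to $C\sm B$.}

Let $d\in B$. By (1), $d$ is adjacent to each non-neighbor of $w$ in $C\sm B$. Suppose that $d$ is non-adjacent to some $z'\in\Gamma(w)\cap C$, and let $d'$ be a neighbor of $z'$ in $C$. By (2), $d'$ is non-adjacent to $w$, and $z'$ is non-adjacent to $z$. By (1), applied to the edge $z'd'$, the vertices $d$ and $d'$ are adjacent, so $d'\notin B$. Then $w-z-d-d'-z'-w$ is a hole with the star $a$, contrary to (P3). This proves (3).

If some $w'\in W$ had a neighbor $d\in B$, then $w'$ would be non-adjacent to $z$ by (2), and $y,w,w'$ would violate (P4) for $\{a,z,d\}$. So $W$ is anti-complete to $B$. With (3), this shows that $B$ is homogeneous, and so $B$ consists of a single vertex $k$.

Set $P=C\sm\{k\}$. If $P$ had a component with at least two vertices, then some vertex of $W$ would be mixed on an edge of it. As $k$ is adjacent to both ends of that edge, this would contradict (1). So $P$ is stable, and (i) holds. Let $E$ be the set of centers for $C$. Then $a\in E$ and $\Gamma(k)=P\cup E$.

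{\em (4) $W$ is anti-complete to $E$.}

Suppose that $w'\in W$ is adjacent to $e\in E$, and let $p\in P$ be a neighbor of $w'$. Then $e\ne a$, and $e$ is non-adjacent to $a$ because $C$ is a component of $\Gamma(a)$. If $e$ is non-adjacent to $y$, then $y-a-k-e-w'-y$ is a hole with the star $p$, contrary to (P3). Otherwise $p-y-k-w'-a-e$ is an induced path in $G$, contrary to \ref{six}.

{\em (5) $E$ is stable.}

Otherwise, some vertex $t$ is mixed on a component of $E$, say adjacent to $e$ and not to $e'$, where $ee'$ is an edge of $F[E]$. Then $t\notin E\cup C$, and $t\notin W$ by (4). So $t$ is anti-complete to $C$. Now $t$ and $w$ violate (P2) for $\{e,e',k,z\}$.

For $p\in P$, we have $\Gamma(p)=\{k\}\cup E\cup(\Gamma(p)\cap W)$, and $W$ is anti-complete to $\{k\}\cup E$. So $p$ is split if it has a neighbor in $W$, and otherwise $\Gamma(p)\sm\{k\}=E$. This gives (iii). Finally, $F[\Gamma(k)]$ is complete bipartite with sides $P$ and $E$, and these contain the split vertices $z$ and $a$. This gives (ii).
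\end{proof}

We can now prove the main result of the section.

\begin{rehubs}
$F$ has a hub set.
\end{rehubs}
\begin{proof}
For each pair $(a,C)$ as in \ref{split}, call the vertex $k$ given there the {\em hub} of $C$, and let $K$ be the set of all hubs. By (ii), no hub is split, and every neighbor of a hub has a split neighbor.

Let $v$ be a vertex that is not split but has a split neighbor $a$. If $v$ is isolated in $F[\Gamma(a)]$, then $a$ is isolated in $F[\Gamma(v)]$, and so $\Gamma(v)=\{a\}$. Otherwise, either $v$ is a hub, or by (iii) there is a hub $k$ such that $\Gamma(v)\sm\{k\}$ is a stable subset of $\Gamma(k)$. In all three cases, every neighbor of $v$ is split or has a split neighbor, and every triangle containing $v$ meets $K$.

The vertices of a shortest odd hole are split, by \ref{flat}. Since $F$ is connected, it follows that every vertex is split or has a split neighbor. A triangle containing a split vertex meets $K$ by (i), and we have just seen that all other triangles do too.

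It remains to show that $K$ is stable. Suppose that $k,k'\in K$ are adjacent. By (ii), they have a common split neighbor $a$, so they lie in the same component $C$ of $\Gamma(a)$. By (i), one of them, say $k$, is the hub of $C$. Since $k'$ is not split, (iii) shows that every edge of $F[\Gamma(k')]$ contains $k$, which is not split either. But by (ii), some edge of $F[\Gamma(k')]$ has two split ends, a contradiction.
\end{proof}

\section{Critical Bull$^*$-Free Graphs}\label{sec:critical}

The purpose of this section is to prove our structure theorem.

\begin{theorem}\label{structure}
Let $G$ be a critical bull$^*$-free graph with at least two vertices. Then $G$ is obtained by substituting critical graphs $G_v$ for the vertices of a connected graph $Q$ with at least two vertices, where one of the following holds:
\begin{itemize}
\item[(i)] $Q$ is an odd cycle of length at least seven, and every $G_v$ is complete;
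\item[(ii)] $Q$ has exactly two vertices;
\item[(iii)] $\alpha(Q)\le2$ and $2\chi(G)=1+\sum_{v\in V_Q}\chi(G_v)$.
\end{itemize}
\end{theorem}

The main task left is to rule out the second outcome of \ref{five}. Here we use induction: the theorem for smaller graphs controls how the chromatic number grows with the weight of a single vertex.

\begin{theorem}\label{basic case}
Let $(G,c)$ be critical, where $G$ is basic and bull$^*$-free and has no odd hole of length at least seven. Then $\alpha(G)\le2$.
\end{theorem}
\begin{proof}
We use induction on $|V_G|$. By \ref{standard}(b), we may assume that $G$ is anti-connected. Suppose that $S$ is a proper homogeneous set. Then $S$ has an anti-center, so $G[S]$ is perfect because $G$ is basic. By \ref{standard}(c) and (a), $S$ is a clique. Deleting all but one vertex of $S$ therefore preserves $\alpha(G)$, and we are done by \ref{standard}(c) and induction.

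So we may assume that $G$ is prime, and by \ref{standard}(a) that it is imperfect. If no hole of length five has a leaf, then we are done by \ref{hubs} and \ref{matching}. Otherwise, by \ref{theta}, there are $H,P,Y,A,R$ as in \ref{five}, and we derive a contradiction. Let $I$ be a pair of adjacent vertices of $P$ of maximum weight, and set
\[ q=\chi(G,c),\quad m=c(I),\quad \sigma=c(P),\quad \gamma=\chi(G[A],c),\quad \kappa=\max\{c_{h_1},c_{h_4}\}. \]
For an integer $s\ge0$, let $t(s)$ be the chromatic number of $G[Y\cup R\cup\{h_2\}]$ with weight $s$ on $h_2$ and the weights $c$ elsewhere. Clearly $t(s)\le t(s+1)\le t(s)+1$.

{\em (1) If $t(s)>t(0)$, then $t(s+2j)\ge t(s)+j$ for all $j\ge0$.}

A core of the weighted graph defining $t(s)$ contains $h_2$, and by induction it has stability number at most two. So $t(s+2)>t(s)$ by \ref{consequences}(a), and we iterate.

{\em (2) If $u,s\ge0$ are integers with $u\ge\max\{\gamma,\kappa\}$, $u+s\ge m$, and $2u+s\ge\sigma$, then $q\le u+t(s)$.}

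Give $h_0$ the weight $s$. By \ref{consequences}(b), the hole $H$ has a coloring with $u+s$ classes, some possibly empty. The $u$ classes that avoid $h_0$ lie in $P$, and we can add to them a coloring of $(G[A],c)$. Each of the other $s$ classes meets $P$ in $\{h_2\}$, $\{h_3\}$, or $\emptyset$. Take a coloring that attains $t(s)$, and replace its $s$ occurrences of $h_2$ by these $s$ sets. Together these classes color $(G,c)$, which proves (2).

{\em (3) There are integers $u_1,s_1\ge0$ with $\kappa\le u_1<\gamma$, $2u_1+s_1\ge\sigma$, and $u_1+t(s_1)<q$.}

By criticality, $(G\sm A,c)$ has a coloring with fewer than $q$ non-empty classes. Say $u_1$ of them are contained in $P$, and $s_1$ others meet $P$. Each of the latter meets $Y$, so it contains exactly one vertex of $P$, namely $h_2$ or $h_3$. Hence $u_1\ge\kappa$, $u_1+s_1\ge m$, and $2u_1+s_1\ge\sigma$. Discarding the $u_1$ classes and replacing $h_3$ by $h_2$ shows that $u_1+t(s_1)<q$. Now (2) implies that $u_1<\gamma$. This proves (3).

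{\em (4) $\gamma<m$ and $\gamma+t(m-\gamma)<q$.}

By criticality, $(G\sm(P\sm I),c)$ has a coloring with fewer than $q$ classes, and exactly $m$ of them meet $I$. Choose it so that as many classes as possible meet both $I$ and $A$. Suppose that one class meets $I$ but not $A$, and another meets $A$ but not $I$. They have the form $\{h\}\cup Y'$ and $A'\cup R'$, with $h\in I$, $Y'\subseteq Y$, $\emptyset\ne A'\subseteq A$, and $R'\subseteq R$. By \ref{five}, $R'$ is anti-complete to $Y$. So we could replace them by $\{h\}\cup A'$ and $Y'\cup R'$, contrary to our choice.

If all $m$ classes meeting $I$ also meet $A$, then they are contained in $I\cup A$. Since the path $G[P]$ is perfect, $\chi(G[P],c)=m$, and we can replace their vertices in $I$ by a coloring of $(G[P],c)$. This colors $(G,c)$ with fewer than $q$ classes, which is impossible. Hence every class meeting $A$ meets $I$, and the number $\gamma'$ of these classes satisfies $\gamma\le\gamma'<m$. They contain no vertex of $Y\cup R$. Discarding them, and replacing the remaining occurrences of vertices of $I$ by $h_2$, gives
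\[ q>\gamma'+t(m-\gamma')\ge\gamma+t(m-\gamma). \]
This proves (4).

By (3), $\gamma>\kappa$. By (4), the conclusion of (2) fails for $(u,s)=(\gamma,m-\gamma)$, so $\gamma+m<\sigma$. Set $s=\sigma-2\gamma$, so that $s>m-\gamma>0$. Then (2) gives $q\le\gamma+t(s)$, and so $t(s)>t(m-\gamma)\ge t(0)$ by (4). By (3), $s_1\ge s+2(\gamma-u_1)$. Therefore (1) yields
\[ u_1+t(s_1)\ge u_1+t(s)+(\gamma-u_1)\ge q, \]
contrary to (3).
\end{proof}

\begin{restructure}
Every critical bull$^*$-free graph $G$ with at least two vertices is obtained by substituting critical graphs $G_v$ for the vertices of a connected graph $Q$ with at least two vertices, so that (i), (ii), or (iii) above holds.
\end{restructure}
\begin{proof}
Apply \ref{standard}(c) to proper homogeneous sets for as long as possible. We reach a prime induced subgraph $Q$ with at least two vertices, such that $G$ is obtained by substituting critical graphs $G_v$ for its vertices. With $c_v=\chi(G_v)$, the weighted graph $(Q,c)$ is critical and $\chi(Q,c)=\chi(G)$. By \ref{standard}(a) and \ref{decomposition}, $Q$ is connected, has no cut-vertex, and is basic.

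If $Q$ has an odd hole of length at least seven, then by \ref{long} it is that hole, say $h_0,\dots,h_{\ell-1}$. If some $G_{h_i}$ had non-adjacent vertices $x,x'$, then $h_{i-2}$ and $h_{i+2}$ would be non-adjacent private neighbors for the cycle $x-h_{i-1}-x'-h_{i+1}-x$. So (i) holds. Otherwise $\alpha(Q)\le2$ by \ref{basic case}. Then either (ii) holds, or $Q$ is anti-connected and (iii) holds by \ref{matching}.
\end{proof}

\section{The Optimal $\chi$-Bounding Function for $\Forb(bull)$}\label{sec:function}

We now use \ref{structure} to determine $f$, and then estimate its growth. For the lower bound we need the following.

\begin{theorem}\label{closure}
Let $G$ be obtained by substituting bull$^*$-free graphs $G_v$ for the vertices of a graph $Q$ with $\alpha(Q)\le2$. Then $G$ is bull$^*$-free, and $2\chi(G)\ge\sum_v\chi(G_v)$.
\end{theorem}
\begin{proof}
A stable set meets at most two of the graphs $G_v$, which gives the inequality. Suppose that $B\subseteq V_G$ consists of an induced cycle and non-adjacent private neighbors $y_1,y_2$ of distinct vertices $x_1,x_2$ of the cycle. Let $x$ be a third vertex of the cycle. Two vertices of the stable set $\{y_1,y_2,x\}$ lie in the same set $S=V_{G_v}$, and by symmetry $y_1$ is one of them. A vertex of $B\sm S$ with a neighbor in $S$ is adjacent to $y_1$, and so it is $x_1$. The set $B\sm\{x_1,y_1\}$ is connected and meets $S$, so it is contained in $S$. Since $x_1$ is adjacent to $y_1$ and not to $y_2$, also $x_1\in S$. Thus $G_v$ contains a bull$^*$, a contradiction.
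\end{proof}

For $n\ge2$, let $\mathcal T_n$ be the set of pairs $(T,w)$ in which $T$ is a triangle-free graph, $w_v\in\{1,\dots,n-1\}$ for each $v\in V_T$, and every stable set of $T$ has weight at most $n$. Each such $T$ has fewer than $R(3,n+1)$ vertices.

\begin{theorem}\label{recursion}
We have $f(1)=1$, and for all $n\ge2$,
\[ f(n)=\Big\lceil\tfrac12\max_{(T,w)\in\mathcal T_n}\sum_{v\in V_T}f(w_v)\Big\rceil. \]
\end{theorem}
\begin{proof}
Write $g(n)$ for the right-hand side. Given $(T,w)\in\mathcal T_n$, substitute for each vertex $v$ of $\overline T$ a bull$^*$-free graph with clique number at most $w_v$ and chromatic number $f(w_v)$. The resulting graph has clique number at most $n$, so \ref{closure} shows that $f(n)\ge g(n)$.

For $0<a<n$, let $T$ consist of two disjoint edges, one with both ends of weight $a$ and the other with both ends of weight $n-a$. This shows that $g(n)\ge f(a)+f(n-a)$. The five-cycle shows that $g(2)\ge3$. By induction, $g(n)\ge\lfloor3n/2\rfloor$ for all $n\ge2$.

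Now let $G$ be bull$^*$-free with $\omega(G)\le n$. We prove that $\chi(G)\le g(n)$, and we may assume that $G$ is critical and has at least two vertices. Apply \ref{structure}, and put $w_v=\omega(G_v)$. Since $Q$ is connected and has at least two vertices, $w_v\le n-1$ for all $v$. In case (i), some $G_v$ has at most $\lfloor n/2\rfloor$ vertices. Deleting it leaves an expansion of a path, which is perfect, so $\chi(G)\le\lfloor3n/2\rfloor\le g(n)$. In case (ii), $\chi(G)\le f(a)+f(n-a)\le g(n)$, where $a$ is one of the two weights. In case (iii), $(\overline Q,w)\in\mathcal T_n$ and $\chi(G)=\lceil\frac12\sum_v\chi(G_v)\rceil\le g(n)$.
\end{proof}

In particular, $f(n)$ is always attained by a graph built by repeated substitution from graphs with $\alpha\le2$. Substitution cannot be avoided here. Substituting five-cycles for two non-adjacent vertices of a five-cycle gives a graph with $\omega=3$ and $\chi\ge5$. On the other hand, a critical graph with $\alpha\le2$ and $\omega\le3$ has $\chi\le4$: this follows from \ref{matching} and $R(3,4)=9$ if it is anti-connected, and from $f(1)+f(2)=4$ otherwise.

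To estimate the recursion, we use a weighted form of Shearer's theorem. Let $\psi$ be the continuous extension to $[0,\infty)$ of $x\mapsto(1-x+x\ln x)/(x-1)^2$. This function is decreasing.

\begin{theorem}[Martinsson and Steiner {\cite[Theorem 2.1]{MS}}]\label{local}
Let $T$ be a triangle-free graph with positive vertex weights $w$. There is a probability distribution on the stable sets of $T$ under which each vertex $v$ is chosen with probability at least $\psi(w(\Gamma_T(v))/w_v)$.
\end{theorem}

\begin{theorem}\label{asymptotic}
For all $n\ge1$,
\[ \frac{R(3,n+1)-1}{2}\ \le\ f(n)\ \le\ \frac{n^2}{\max\{1+\frac16\ln n,\ 2\ln n-39\}}. \]
Consequently, $\frac14-o(1)\le f(n)\ln n/n^2\le\frac12+o(1)$.
\end{theorem}
\begin{proof}
The case $n=1$ is trivial. The lower bound follows from \ref{recursion} with all weights equal to one, and the constant $\frac14$ then comes from the bound $R(3,n)\ge(\frac12+o(1))n^2/\ln n$ of~\cite{HHKP}. Set $\Lambda(y)=\max\{1+y/6,\,2y-39\}$. We prove that $f(n)\le n^2/\Lambda(\ln n)$ by induction on $n\ge2$.

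For $x>0$, put $u=1-e^{-x}$ and $\varphi(x)=2(x-u)/u^2$. Since $x=\sum_{j\ge1}u^j/j$ and $2/(j+2)\ge2/(3j)$ for $j\ge1$, we have
\[ \varphi(x)=1+\sum_{j\ge1}\frac{2u^j}{j+2}\ge1+\frac{2x}{3},\qquad\text{and also}\qquad\varphi(x)\ge2x-2. \]
We claim that for $x\ge1/n$ and $y\ge0$,
\begin{equation}\label{key}
\varphi(x)\Lambda(y)\ge\Lambda(x+y)+\frac1{2n}.
\end{equation}
First, $\varphi(x)\Lambda(y)\ge(1+2x/3)(1+y/6)\ge1+(x+y)/6+x/2$. Next, if $y\ge18$, then $\Lambda(y)\ge4$, and so $\varphi(x)\Lambda(y)\ge\Lambda(y)+8x/3\ge2(x+y)-39+2x/3$. If $y<18$, then $\varphi(x)\Lambda(y)\ge2x-2>2(x+y)-38$. This proves \eqref{key}.

Let $(T,w)\in\mathcal T_n$, and put $x_v=\ln(n/w_v)$. Then $x_v\ge1/n$ because $w_v\le n-1$. Every neighborhood in $T$ is stable, so it has weight at most $n$. Taking the expected weight of the stable set in \ref{local}, we get $\sum_vw_v\psi(n/w_v)\le n$. Since $\psi(n/w_v)=w_v\varphi(x_v)/(2n)$, this says that
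\[ \sum_{v\in V_T}w_v^2\,\varphi(x_v)\le2n^2. \]
Write $L=\Lambda(\ln n)$ and $\delta=1/(2n)$. The induction hypothesis and \eqref{key} give
\[ \sum_{v}f(w_v)\le\sum_v\frac{w_v^2}{\Lambda(\ln w_v)}\le\sum_v\frac{w_v^2\,\varphi(x_v)}{L+\delta}\le\frac{2n^2}{L+\delta}. \]
By \ref{recursion}, $f(n)\le n^2/(L+\delta)+\frac12$, and this is at most $n^2/L$ provided that $L(L+\delta)\le n$. Now $\Lambda(y)\le e^{y/6}$, since the minimum of $e^{y/6}-2y$ is $12-12\ln12>-39$. Hence $L(L+\delta)\le\frac54n^{1/3}\le n$, as required.
\end{proof}

If Shearer's bound on $R(3,n)$ is asymptotically tight, then \ref{asymptotic} gives $f(n)\sim R(3,n)/2$. We do not know whether this holds unconditionally. By \ref{recursion}, it is now a question about weighted triangle-free graphs alone.

\section{Necklaces}\label{sec:necklaces}

Let $n\ge0$, and let $m_0,\dots,m_n$ be positive integers. The {\em $(m_0,\dots,m_n)$-necklace} is obtained from disjoint paths of lengths $m_0,\dots,m_n$, its {\em segments}, as follows. For $1\le i\le n$, join the last vertex of segment $i-1$ to the first vertex of segment $i$, and add a new vertex adjacent to just these two. With $M=m_0+\dots+m_n$, the necklace has $M+2n+1$ vertices. We prove the following.

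\begin{theorem}\label{necklace}
Let $N$ be the $(m_0,\dots,m_n)$-necklace. Then $\Forb(N)$ is $\chi$-bounded by the function $k\mapsto(M+5n+1)^{k-1}$.
\end{theorem}

As in~\cite{CPST}, we grow a subdivision of $N$ while keeping a connected set of large chromatic number attached to its last vertex. In~\cite{CPST}, each new cycle halves the chromatic number of this set. We choose the cycle along a shortest path in a critical subgraph, and lose only an additive term.

Fix a graph $G$ and a positive integer $\tau$ such that every neighborhood in $G$ induces a graph of chromatic number at most $\tau$. Write $\chi(X)$ for $\chi(G[X])$. A pair $(x,X)$ is {\em rooted} if $X$ is connected, $x\notin X$, and $x$ has a neighbor in $X$. We say that $L$ {\em leads} from $(x,X)$ to a rooted pair $(x',X')$ if $L$ is an induced subgraph of $G[X\cup\{x\}]$ containing $x$ and $x'$, $X'\subseteq X\sm V_L$, and $x'$ is the only vertex of $L$ with a neighbor in $X'$. The segments come from the path argument of Gy\'arf\'as~\cite{gyarfas}, in the following form.

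\begin{theorem}[{\cite[5.3]{CPST}}]\label{path}
Let $(x,X)$ be rooted, with $\chi(X)>m\tau$. Then some induced path of length $m$, with ends $x$ and $x'$, leads to a rooted pair $(x',X')$ with $\chi(X')\ge\chi(X)-m\tau$.
\end{theorem}

A {\em lasso from $x$ to $x'$} is a graph consisting of a cycle through $x'$ and a path, possibly of length zero, that starts at $x$ and meets the cycle only in its last vertex, which is not $x'$.

\begin{theorem}\label{lasso}
Let $(x,X)$ be rooted, with $\chi(X)>5\tau$. Then some induced lasso from $x$ to a vertex $x'$ leads to a rooted pair $(x',X')$ with $\chi(X')\ge\chi(X)-5\tau$.
\end{theorem}
\begin{proof}
Choose $Y\subseteq X$ such that $G[Y]$ is critical and $\chi(Y)=\chi(X)$. Then $G[Y]$ is connected and has no clique cutset. Let $Q$ be a shortest path in $G[X\cup\{x\}]$ from $x$ to a vertex $y$ with a neighbor in $Y$. It is disjoint from $Y$, and only $y$ has neighbors in $Y$.

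We first arrange, possibly after extending $Q$ by one vertex, that there is a connected set $Z\subseteq Y$, disjoint from and anti-complete to $Q$, with $\chi(Z)\ge\chi(X)-\tau$, and that there are non-adjacent $a,b\in Y\sm Z$ that have neighbors in $Z$ and whose only neighbor in $Q$ is its last vertex $e$.

Let $Z$ be a component of $Y\sm\Gamma_G(y)$ of maximum chromatic number, and let $S$ be the set of vertices of $Y\sm Z$ with a neighbor in $Z$. Then $S\subseteq\Gamma_G(y)$. If $S$ is not a clique, then we have what we want, with $e=y$. Otherwise, since there is no clique cutset, $Y=S\cup Z$, and so $S=\Gamma_G(y)\cap Y$. In this case, extend $Q$ by a vertex $e\in S$, and redefine $Z$ as a component of $Y\sm\Gamma_G(e)$ of maximum chromatic number. Then $\chi(Z)\ge\chi(X)-\tau>1$, so $e\notin Z$. Hence $Z$ is disjoint from the clique $S$, and is anti-complete to $Q$. The set $S'$ of vertices of $Y\sm Z$ with a neighbor in $Z$ lies in $\Gamma_G(e)$ and separates $e$ from $Z$ in $G[Y]$, so it is not a clique. If some $a\in S'$ is adjacent to $y$, then $Q$ and $a$ form a lasso with cycle $y-e-a-y$ that leads to $(a,Z)$, and the lemma holds. Otherwise any non-adjacent $a,b\in S'$ will do.

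Let $P=p_0-\dots-p_q$ be a shortest path from $a$ to $b$ in $G[Z\cup\{a,b\}]$; then $q\ge2$. Let $D$ be the set of vertices of $Z$ with a neighbor in $P$, which includes the interior of $P$. For $v\in D$, let $i(v)$ be the least index with $p_{i(v)}$ adjacent to $v$. Since $P$ is a shortest path, $|i(u)-i(v)|\le3$ for adjacent $u,v\in D$. Grouping the vertices of $D$ by $i(v)$ modulo four shows that $\chi(D)\le4\tau$.

Let $Z'$ be a component of $Z\sm D$ of maximum chromatic number. Then $\chi(Z')\ge\chi(X)-5\tau>0$, and $Z'$ is anti-complete to $P$ and $Q$. As $Z$ is connected, some $z\in D$ has a neighbor in $Z'$. This vertex is not in $P$, and it is anti-complete to $Q$. Let $p_i$ and $p_j$ be its first and last neighbors in $P$.
\begin{itemize}
\item If $j=i$, then $Q$ and the cycle $e-p_0-\dots-p_q-e$ form a lasso that leads to $(p_i,Z'\cup\{z\})$.
\item If $j=i+1$, then after reversing $P$ if necessary, we have $j<q$. The path $Q$, extended by $p_0,\dots,p_i$, and the triangle $\{p_i,p_j,z\}$ form a lasso that leads to $(z,Z')$.
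\item If $j\ge i+2$, then $Q$ and the cycle $e-p_0-\dots-p_i-z-p_j-\dots-p_q-e$ form a lasso that leads to $(z,Z')$.\qedhere
\end{itemize}
\end{proof}

\begin{renecklace}
Let $N$ be the $(m_0,\dots,m_n)$-necklace. Then $\Forb(N)$ is $\chi$-bounded by the function $k\mapsto(M+5n+1)^{k-1}$.
\end{renecklace}
\begin{proof}
We use induction on $k$, the case $k=1$ being trivial. Let $G\in\Forb(N)$ be connected with $\omega(G)\le k$, where $k\ge2$. By induction, we may take $\tau=(M+5n+1)^{k-2}$. Suppose that $\chi(G)>(M+5n+1)\tau$. Fix a vertex $x$, and let $X$ be a component of $G\sm x$ of maximum chromatic number. Then $(x,X)$ is rooted and $\chi(X)>(M+5n)\tau$.

We can therefore apply \ref{path} with $m=m_0$, then \ref{lasso}, then \ref{path} with $m=m_1$, and so on, finishing with $m=m_n$. At each step, the current root is the only vertex chosen so far that has a neighbor in the current set. So the union of the $n+1$ paths and the $n$ lassos is an induced subgraph of $G$, and it is a subdivision of $N$. This is a contradiction.
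\end{proof}

\end{document}
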